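\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\XX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Matrices with Few Entries and Singular Plane Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

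\begin{document}

\begin{abstract}
Let $L=\{\alpha_1,\ldots,\alpha_k\}$ be a set of nonzero elements of a field. Let $N(r,L)$ be the largest size of a square matrix of rank at most $r$, with zero diagonal and with all other entries in $L$. Bukh proved that $N(r,L)/r$ has a limit $\lambda(L)$, and computed it for $k=2$. We determine it for $k=3$, over every field. It equals $1/(1-\mu)$, where $\mu$ is the supremum of $\mult_\alpha(P)/\deg(P)$ over the integral forms $P$ with $P(1,1,1)=1$ (Theorem \ref{three}). The main step is a determinantal representation theorem for singular plane curves, over rings of algebraic integers (Proposition \ref{detrep}).

For arbitrary $k$, we express $\lambda(L)$ in terms of pencils of integer matrices (Theorem \ref{pencil}), and compute it when $L$ satisfies a single algebraic relation (Corollary \ref{single}). A Kummer surface shows that the formula for three values fails for four (Theorem \ref{four}). As an application, we restate Nagata's conjecture on plane curves in terms of ranks of matrices with three off-diagonal values (Corollary \ref{nagata}).
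\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Many applications of linear algebra to combinatorics end with a lower bound on the rank of a matrix having few distinct entries. Bukh \cite{Bu} studied this last step for its own sake. Let $K$ be a field, and let $L=\{\alpha_1,\ldots,\alpha_k\}$ be a subset of $K^\times$. An \emph{$L$-matrix} is a square matrix with zero diagonal, whose other entries lie in $L$. Denote by $N(r,L)$ the largest size of an $L$-matrix of rank at most $r$. Call a form $P\in\Z[x_1,\ldots,x_k]$ of positive degree \emph{primitive} if $P(1,\ldots,1)=1$. Put $\alpha=(\alpha_1,\ldots,\alpha_k)$.

Here is what is known about linear growth, by \cite[Theorems 2, 3 and 4]{Bu}. The limit
$$\lambda(L):=\lim_{r\to\infty}\frac{N(r,L)}{r}\in[1,\infty]$$
exists. It exceeds $1$ if and only if some primitive form vanishes at $\alpha$. It is infinite if and only if some primitive \emph{linear} form does, and otherwise it is at most $k$. For $k=2$, its value is known: it is $1$, or $d/(d-1)$, where $d$ is the degree of $\alpha_2/\alpha_1$ over the prime field.

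Three-element subsets of $\F_p^\times$ were recently treated by Rakhmonov and Yip \cite{RY}, who showed that $N(r,L)$ is then of order $r^3$. When the growth is linear and $k\geq3$, no formula for $\lambda(L)$ seems to be known. This paper gives one. Put
$$\mu(L):=\sup_{P\ \mathrm{primitive}}\frac{\mult_\alpha(P)}{\deg(P)}.$$
Our main result is that, for every field $K$ and every three-element set $L\subset K^\times$,
$$\lambda(L)=\frac1{1-\mu(L)}.\eqno(*)$$
The inequality $\leq$ holds for every $k$. It comes from Bukh's observation that the determinant vanishes to high order at a matrix of small rank \cite[Theorem 9]{Bu}. What is new is the reverse inequality: every singular plane curve with a primitive equation produces $L$-matrices, with no asymptotic loss. We also prove that $(*)$ fails for $k=4$. The proof of $(*)$ has two ingredients.

\subsection{First ingredient.}
The requirement that the entries lie in $L$ can be relaxed at no cost. We show that $\lambda(L)$ depends only on the ranks of the matrices $\sum\alpha_iA_i$, where the $A_i$ are arbitrary \emph{integer} matrices whose sum is invertible over $\Z$. To see this, we replace each entry by a large block. This extends Bukh's approach to the case of two values.

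\subsection{Second ingredient.}
It remains to write a power of a primitive ternary form as the determinant of such a pencil, with the largest possible corank at each singular point. Over an algebraically closed field, this is classical. One uses a line bundle without cohomology on the normalization of the curve; see \cite{Di} and \cite{Be} for smooth curves, and \cite{KV} for singular ones.

Our pencil, however, must be defined over $\Z$, and its value at $(1,1,1)$ must be invertible modulo every prime. We therefore need a line bundle on an arithmetic surface which has no cohomology on \emph{any} fibre. We obtain it from the reduced fibre theorem and Rumely's local-global principle.

\medskip

Formula $(*)$ identifies $\lambda(L)$ with a geometric invariant, and we do not claim an algorithm for computing the latter. Indeed, $1/\mu(L)$ is an arithmetic version of the Waldschmidt constant of a set of points in the plane, whose generic value is the subject of Nagata's conjecture.

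Section \ref{secnot} fixes the notation. The block construction is carried out in Section \ref{secblock}. Section \ref{secone} attaches a pencil to a single relation, in any number of variables. Sections \ref{secline} and \ref{secdet} contain the arithmetic geometry. The main theorems are stated and proved in Section \ref{secmain}. The last two sections treat the counterexample with four values, and the link with Nagata's conjecture.

\section{Notation and first properties.}\label{secnot}

Throughout, $K$, $L$ and $\alpha$ are as in the Introduction, and $\one=(1,\ldots,1)$. We denote by $I$ the identity matrix, and by $J$ the square matrix all of whose entries are $1$. The corank of an $n\times n$ matrix $M$ is $\cork(M)=n-\rk(M)$. We denote by $r_L(n)$ the least rank of an $n\times n$ $L$-matrix. It is a nondecreasing function of $n$. We agree that $1/0=\infty$.

\subsection{Multiplicities.}
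Let $P$ be a nonzero polynomial over a field, and let $a$ be a point. The multiplicity $\mult_a(P)$ is the least degree of a nonzero homogeneous component of $P(a+x)$. It is additive on products. If $P$ has integer coefficients and $a\in K^k$, it is computed in $K[x_1,\ldots,x_k]$. A primitive form is nonzero in every characteristic, so that $0\leq\mu(L)\leq1$.

Over $\Q$, primitivity can be achieved by a change of coordinates.

\begin{lem}\label{rescale}
Let $P$ be a nonzero form of positive degree on a finite-dimensional $\Q$-vector space. In a suitable basis, a rational multiple of $P$ is primitive.
\end{lem}

\begin{proof}
Choose a basis $(e,b_2,\ldots,b_k)$ with $P(e)\neq0$, and scale $P$ so that $P(e)=1$. Multiply the $b_i$ by a sufficiently divisible integer. Then $P$ has integer coefficients. The vectors $e-\sum b_i,\ b_2,\ldots,b_k$ form a basis of the same lattice, and their sum is $e$.
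\end{proof}

\subsection{Pencils.}

\begin{defi}
A pencil of size $n$ is a matrix of linear forms $A=\sum_{i=1}^kx_iA_i$, where the $A_i$ are $n\times n$ matrices. It is unimodular if the $A_i$ have integer entries, and $A(\one)\in\mathrm{GL}_n(\Z)$. We put
$$\sigma(L):=\sup\frac{\cork A(\alpha)}{n},$$
where $A$ ranges over the unimodular pencils of all sizes $n\geq1$.
\end{defi}

\begin{rem}\label{lift}
Assume that $K$ has characteristic $p$. In the definition of $\sigma(L)$, we may then use pencils over $\F_p$ such that $A(\one)$ is invertible. Indeed, multiplying by $A(\one)^{-1}$, we can assume that $A(\one)=I$. We lift $A_2,\ldots,A_k$ to $\Z$ arbitrarily, and we lift $A_1$ so that the sum remains $I$.
\end{rem}

The next Lemma is standard; see \cite[Section 3]{Bu}.

\begin{lem}\label{detmult}
Let $A$ be a pencil over a field, with $\det(A)\neq0$. For every point $a$, we have $\mult_a(\det A)\geq\cork A(a)$. Consequently, $\sigma(L)\leq\mu(L)$.
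\end{lem}

\begin{proof}
Put $c=\cork A(a)$. After constant column operations, $c$ columns of $A$ vanish at $a$. This gives the first assertion. The determinant of a unimodular pencil of size $n$ is, up to sign, a primitive form of degree $n$. This gives the second.
\end{proof}

\section{From pencils to $L$-matrices.}\label{secblock}

\begin{lem}\label{blocks}
Let $a_1,\ldots,a_k$ be integers. Put $c=\sum a_i\alpha_i$.

\noindent i) If $\sum a_i=0$, there exist $N\times N$ matrices $B_N$, for all $N\geq1$, with all entries in $L$, such that $\rk(B_N-cI)=o(N)$.

\noindent ii) If $\sum a_i=-1$, there exist $N\times N$ $L$-matrices $B_N$, for all $N\geq1$, such that $\rk(B_N-cI)=o(N)$.
\end{lem}

\begin{proof}
For $c=0$, the matrices $\alpha_1J$ satisfy i). For $c=-\alpha_1$, the matrices $\alpha_1(J-I)$ satisfy ii). In both cases, it is therefore enough to pass from $c$ to $c'=c+\alpha_i-\alpha_j$.

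Assume that the $B_N$ are given for $c$. Let $h\geq1$, and let $C$ be the $h\times h$ matrix $\alpha_iJ+(\alpha_j-\alpha_i)I$. Its entries lie in $L$. Put
$$B':=I\otimes(B_h-C)+J\otimes C,$$
a matrix of size $h^2$. Its diagonal blocks equal $B_h$, and its other blocks equal $C$. Hence, it is of the same kind as $B_h$. We have
$$B'-c'I=I\otimes(B_h-cI-\alpha_iJ)+J\otimes C.$$
The rank of this matrix is at most $h(\rk(B_h-cI)+1)+h$, which is $o(h^2)$. For arbitrary $N$, take $h=\lceil\sqrt N\rceil$ and pass to a principal submatrix.
\end{proof}

\begin{prop}\label{rankrate}
The ratio $r_L(n)/n$ tends to $1-\sigma(L)$.
\end{prop}

\begin{proof}
Let $M$ be an $n\times n$ $L$-matrix. Write $M=\sum\alpha_iM_i$, where the $M_i$ have entries in $\{0,1\}$, and $\sum M_i=J-I$. The pencil $A=x_1J-\sum x_iM_i$ satisfies $A(\one)=I$ and $A(\alpha)=\alpha_1J-M$. Hence
$$r_L(n)+1\geq(1-\sigma(L))\,n.$$

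Conversely, let $A$ be a unimodular pencil of size $n$. Multiplying it by $-A(\one)^{-1}$, we can assume that $A(\one)=-I$. The coefficients of an entry of $A$ then add up to $-1$ on the diagonal, and to $0$ elsewhere. Replace each entry of $A(\alpha)$ by the $N\times N$ block given by Lemma \ref{blocks}. The result is an $L$-matrix of size $nN$. It differs from $A(\alpha)\otimes I$ by a matrix of rank $o(N)$, since there are only $n^2$ blocks. Thus
$$r_L(nN)\leq N\rk A(\alpha)+o(N).$$
As $r_L$ is nondecreasing, we get $\limsup_m r_L(m)/m\leq\rk A(\alpha)/n$. Take the infimum over $A$.
\end{proof}

\section{The pencil attached to one relation.}\label{secone}

The following is the usual construction of linear matrix factorizations through generalized Clifford algebras, as in \cite{BH}. We need it over $\Z$.

\begin{prop}\label{clifford}
Assume that a primitive form $P$ of degree $d$ vanishes at $\alpha$. Then $\sigma(L)\geq1/d$.
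\end{prop}

\begin{proof}
Write $P=\sum_{j=1}^s\prod_{t\in\Z/d}\ell_{j,t}$, where the $\ell_{j,t}$ are integral linear forms. Let $\zeta$ be a complex root of unity of order $d$. On the free $\Z[\zeta]$-module with basis $(e_t)_{t\in\Z/d}$, define
$$X_je_t=\ell_{j,t}\,e_{t+1},\qquad De_t=\zeta^te_t.$$
Then $X_j^d=(\prod_t\ell_{j,t})I$, $D^d=I$ and $DX_j=\zeta X_jD$. Put
$$Y_j=D^{\otimes(j-1)}\otimes X_j\otimes I^{\otimes(s-j)},\qquad Y=\sum_jY_j.$$
For $i<j$, we have $Y_jY_i=\zeta Y_iY_j$. By the $q$-binomial formula, a relation $VU=\zeta UV$ implies $(U+V)^d=U^d+V^d$. By induction on $s$, we get $Y^d=P\cdot I$.

Choose a $\Z$-basis of $\Z[\zeta]$, and view $Y$ as an integral pencil, of size $n$. It is unimodular, because $Y(\one)^d=I$. Since $Y(\alpha)^d=0$, the kernel of $Y(\alpha)$ has dimension at least $n/d$.
\end{proof}

\begin{rem}
This argument makes no use of the multiplicity of $P$ at $\alpha$. The next two sections take it into account, when $k=3$.
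\end{rem}

\section{Line bundles without cohomology.}\label{secline}

In this section and the next, $R$ is either a finite field, or the ring of integers of a number field. To \emph{enlarge} $R$ means to replace it by its integral closure in a finite extension of its field of fractions.

\begin{defi}
A reduced curve over $R$ is a flat projective $R$-scheme with geometrically reduced fibres, whose generic fibre is a smooth, geometrically connected curve.
\end{defi}

This notion is preserved when $R$ is enlarged. We shall use two known theorems. Both are trivial if $R$ is a finite field. For the first, see \cite{BLR} and \cite{St}. For the second, see \cite{Ru} and \cite{MB}.

\begin{thm}[Reduced fibre theorem]\label{rft}
Let $\XX_0$ be a flat projective $R$-scheme, with smooth generic fibre. After enlarging $R$, there exists a finite morphism $\XX\to\XX_0$, which is an isomorphism on generic fibres, such that $\XX$ is flat over $R$ and has geometrically reduced fibres.
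\end{thm}

\begin{thm}[Rumely's theorem]\label{rumely}
Let $\mathcal W\to\Spec(R)$ be separated, surjective and of finite type. Assume that $\mathcal W$ is irreducible, and that its generic fibre is geometrically irreducible. After enlarging $R$, the set $\mathcal W(R)$ is nonempty.
\end{thm}

\begin{prop}\label{acyclic}
Let $\XX$ be a reduced curve over $R$. After enlarging $R$, there exists a line bundle $\LL$ on $\XX$ such that
$$H^0(\XX,\LL)=H^1(\XX,\LL)=0.$$
\end{prop}

\begin{proof}
Let $\mathcal M$ be a high power of an ample line bundle. Its $H^1$ vanishes on every fibre. By flatness, its $H^0$ has the same dimension $N\geq1$ on every fibre.

Let $\mathcal U\subset\XX$ be the locus where $\XX$ is smooth over $R$. The tautological sections $\Delta_1,\ldots,\Delta_N$ of $\XX\times_R\mathcal U^N\to\mathcal U^N$ are relative Cartier divisors. The line bundle $\mathcal M(-\sum\Delta_i)$ has Euler characteristic zero on the fibres of this projection. Let $\mathcal W\subset\mathcal U^N$ be the set of points over which its $H^0$, hence also its $H^1$, vanishes. By semicontinuity, $\mathcal W$ is open.

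We claim that $\mathcal W\to\Spec(R)$ is surjective. Let $C$ be a geometric fibre of $\XX$. Since $C$ is reduced, a nonzero section of a line bundle on $C$ is nonzero at some smooth point. We can therefore choose smooth points $u_1,\ldots,u_N$ of $C$, one after the other, such that
$$h^0(C,\mathcal M(-u_1-\cdots-u_i))=N-i$$
for all $i$. Then $(u_1,\ldots,u_N)$ lies in $\mathcal W$, which proves the claim.

The scheme $\mathcal U^N$ is smooth and quasi-projective over $R$, and its generic fibre is geometrically irreducible. Hence it is irreducible, and Theorem \ref{rumely} applies to $\mathcal W$. After enlarging $R$, we get a line bundle $\LL$ on $\XX$ with no cohomology on any fibre. By cohomology and base change, it has no cohomology on $\XX$.
\end{proof}

\section{Integral pencils for plane curves.}\label{secdet}

We now take $k=3$, and use the coordinates
$$x=x_1-x_3,\qquad y=x_2-x_3,\qquad z=x_3.$$
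The point $\one$ becomes $(0,0,1)$. Thus, an integral form is primitive if and only if it is \emph{monic}, meaning that the pure power of $z$ has coefficient $1$.

\begin{prop}\label{detrep}
Let $P\in R[x,y,z]$ be a monic form of degree $d$, which is absolutely irreducible over the field of fractions of $R$. After enlarging $R$, there exist a projective $R$-module $V$ of rank $d$, and endomorphisms $X,Y$ of $V$, with the following property.

For every embedding $\iota$ of $R$ in an algebraically closed field $\Omega$, and every nonzero $a=(a_1,a_2,a_3)\in\Omega^3$, the endomorphism
$$a_3\,\mathrm{Id}-a_1X-a_2Y$$
of $V\otimes_\iota\Omega$ has corank at least $\mult_a(\iota P)$.
\end{prop}

\begin{proof}
Let $\XX_0$ be the normalization of the integral scheme $\{P=0\}\subset\PP^2_R$. It is flat and projective over $R$. Its generic fibre is the normalization of a geometrically integral curve over a perfect field, so it is smooth and geometrically connected. Apply Theorem \ref{rft}, then Proposition \ref{acyclic}. We get a reduced curve $\XX$ over $R$, a line bundle $\LL$ without cohomology, and a finite morphism
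$$\nu:\XX\lra\{P=0\}\subset\PP^2_R,$$
which is the normalization map on geometric generic fibres. Write $\LL(i)=\LL\otimes\nu^*\OO(i)$.

Since $P$ is monic, the sections $x$ and $y$ have no common zero on $\XX$. They yield an exact sequence
$$0\lra\LL\lra\LL(1)\oplus\LL(1)\stackrel{(x,y)}{\lra}\LL(2)\lra0.$$
Put $V:=H^0(\XX,\LL(1))$. It is a finitely generated torsion-free $R$-module, hence a projective one. As $\LL$ has no cohomology, the map
$$V\oplus V\lra H^0(\XX,\LL(2)),\qquad(v,w)\mapsto xv+yw,$$
is an isomorphism. We can therefore define endomorphisms $X$ and $Y$ of $V$ by
$$z\,v=x\,X(v)+y\,Y(v).\eqno(1)$$

Now extend scalars to $\Omega$, along the flat map $\iota$. Let $D$ be the divisor on $\XX_\Omega$ of a nonzero linear combination of $x$ and $y$. It has degree $d$. From the sequence $0\to\LL\to\LL(1)\to\LL(1)|_D\to0$, we see that restriction is an isomorphism
$$V_\Omega\stackrel\sim\lra H^0(D,\LL(1)).\eqno(2)$$
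In particular, $V$ has rank $d$.

Let $a\in\Omega^3$ be nonzero. We may assume that $\iota P(a)=0$. Then $(a_1,a_2)\neq(0,0)$. Let $T\subset\XX_\Omega$ be the scheme-theoretic fibre of $\nu$ at the point $[a]$. Its length is the sum of the multiplicities of the branches of the curve at $[a]$, which is $\mult_a(\iota P)$. It is contained in the divisor of $a_2x-a_1y$. By (2), the restriction map
$$V_\Omega\lra H^0(T,\LL(1))$$
is onto. On $T$, we have $(x,y,z)=(a_1s,a_2s,a_3s)$, for some generator $s$ of $\nu^*\OO(1)|_T$. By (1), this restriction map therefore kills the image of $a_3\,\mathrm{Id}-a_1X-a_2Y$. The cokernel of the latter thus has dimension at least the length of $T$.
\end{proof}

\begin{coro}\label{sigmamu}
If $k=3$, then $\sigma(L)=\mu(L)$.
\end{coro}

\begin{proof}
By Lemma \ref{detmult}, we have to show that $\sigma(L)\geq\mult_\alpha(P)/\deg(P)$, for every primitive form $P$. Let $F$ be the prime field of $K$, and let $\Omega$ be an algebraic closure of $K$.

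Factor $P$ over $F$ into monic irreducible forms. Degrees and multiplicities are additive, so one of the factors $Q$ satisfies
$$\frac{\mult_\alpha(Q)}{\deg(Q)}\geq\frac{\mult_\alpha(P)}{\deg(P)}.$$
Let $Q_1$ be a monic, absolutely irreducible factor of $Q$. If $F=\Q$, its coefficients are algebraic integers, by Gauss's Lemma. In every case, it is defined over a ring $R$ as above, of the same characteristic as $K$. Apply Proposition \ref{detrep} to $Q_1$, and let $e$ be the degree over $F$ of the field of fractions of the enlarged ring $R$.

The module $V$ is free of rank $n=e\deg(Q_1)$ over $\Z$, or over $\F_p$. Thus $A=z\,\mathrm{Id}-xX-yY$ is a pencil of size $n$ over $\Z$ or $\F_p$, with $A(\one)=I$. Extending scalars from this ring to $\Omega$ splits $V$ into the sum of the $V\otimes_\iota\Omega$, over the $e$ embeddings $\iota$ of $R$. Hence
$$\cork A(\alpha)\geq\sum_\iota\mult_\alpha(\iota Q_1)=\mult_\alpha\Big(\prod_\iota\iota Q_1\Big).$$
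The product on the right is a power of $Q$, and it has degree $n$. Therefore $\cork A(\alpha)/n\geq\mult_\alpha(Q)/\deg(Q)$. This concludes the proof, using Remark \ref{lift} in characteristic $p$.
\end{proof}

\section{The Linear Growth Theorems.}\label{secmain}

In this section, $K$ is an arbitrary field.

\begin{thm}[First Linear Growth Theorem]\label{pencil}
For every nonempty finite set $L\subset K^\times$, we have
$$\lambda(L)=\frac1{1-\sigma(L)}\leq\frac1{1-\mu(L)}.$$
\end{thm}

\begin{proof}
The integer $N(r,L)$ is the largest $n$ such that $r_L(n)\leq r$. The equality thus follows from Proposition \ref{rankrate}. The inequality is Lemma \ref{detmult}.
\end{proof}

\begin{thm}[Second Linear Growth Theorem]\label{three}
Let $L=\{\alpha_1,\alpha_2,\alpha_3\}$ be a three-element subset of $K^\times$. Then
$$\lim_{r\to\infty}\frac{N(r,L)}r=\sup_P\ \frac{\deg(P)}{\deg(P)-\mult_\alpha(P)},$$
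where $P$ ranges over the forms of positive degree in $\Z[x_1,x_2,x_3]$ such that $P(1,1,1)=1$.
\end{thm}

\begin{proof}
Combine Theorem \ref{pencil} and Corollary \ref{sigmamu}.
\end{proof}

\begin{ex}
Take $\theta=\sqrt[3]2$ and $L=\{1,\theta,\theta^2\}$. The form
$$4x_1^3+2x_2^3+x_3^3-6x_1x_2x_3$$
is primitive, and it is singular at $(1,\theta,\theta^2)$. Hence $\mu(L)\geq2/3$. The three conjugates of this point are not collinear. Intersecting with a general conic through them shows that $3\mult_\alpha(P)\leq2\deg(P)$, for every nonzero rational form $P$. Thus $N(r,L)=(3+o(1))r$.
\end{ex}

Bukh's formula for two values extends to any number of values, as long as they satisfy only one relation.

\begin{coro}\label{single}
Let $k$ be arbitrary, and let $P$ be a primitive form of degree $d$. Assume that the forms over the prime field of $K$ which vanish at $\alpha$ are exactly the multiples of $P$. Then $\lambda(L)=d/(d-1)$.
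\end{coro}

\begin{proof}
We work over the prime field. Suppose that all partial derivatives of $P$ vanish at $\alpha$. Having degree less than $d$, they are zero. Then the characteristic is $p>0$, and $P$ is a $p$-th power. Its $p$-th root vanishes at $\alpha$, which is a contradiction. Hence $\mult_\alpha(P)=1$.

Every nonzero form can be written as $P^jG$, with $G(\alpha)\neq0$. Its multiplicity at $\alpha$ is $j$, and its degree is at least $jd$. Thus $\mu(L)\leq1/d$. We conclude by Proposition \ref{clifford} and Theorem \ref{pencil}.
\end{proof}

\section{Four values, and a Kummer surface.}

We first recall some classical facts; see \cite{Hu} or \cite[Section 10.3]{Do}. Index the coordinates of $\PP^3$ by the group $\Gamma=(\Z/2)^2$. Let $H\subset\mathrm{PGL}_4(\Q)$ be generated by the translations of the indices, and by the changes of an even number of signs. It is an Abelian group of order $16$.

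For $w$ in a dense open subset of $\PP^3(\Qb)$, the orbit $Hw$ has sixteen points, and it is the singular locus of a quartic surface $S$. This is a \emph{Kummer surface}, and these points are its \emph{nodes}. There are sixteen distinct planes $\Pi_1,\ldots,\Pi_{16}$, such that $\Pi_i$ meets $S$ along a smooth conic $C_i$, counted twice. Each $C_i$ contains six nodes. In particular, the nodes span $\PP^3$.

\subsection{Pencils of small rank at the nodes.}

\begin{lem}\label{conic}
Let $A$ be a pencil of size $n$ on a projective plane $\Pi$ over $\Qb$. Let $C\subset\Pi$ be a smooth conic. Assume that $A$ has rank at most $\rho$ at six points of $C$. Denote by $c_\Pi$ and $c_C$ the generic coranks of $A$ on $\Pi$ and on $C$. Then
$$c_\Pi+c_C\geq2n-3\rho.$$
\end{lem}

\begin{proof}
Identify $C$ with $\PP^1$. Then $A$ restricts to a map $\OO^n\to\OO(2)^n$, of generic rank $t=n-c_C$. Its kernel, and the kernel of its transpose, are subbundles of $\OO^n$ of rank $n-t$. Denote their degrees by $-a$ and $-b$.

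The image $\mathcal I$ of this map has degree $a$. Its saturation $\mathcal I'$ in $\OO(2)^n$ has degree $2t-b$. At each of the six points, the map $\mathcal I\to\mathcal I'$ has rank at most $\rho$, so that its determinant vanishes to order at least $t-\rho$. Hence
$$2t-a-b\geq6(t-\rho).$$
Transposing $A$ if necessary, we can assume that $a\leq3\rho-2t$.

The kernel is a sum of $n-t$ line bundles of nonpositive degrees, with total degree $-a$. At least $n-t-a$ of them are trivial. They provide as many independent constant vectors, killed by $A$ at every point of $C$. Since $A$ is linear and $C$ spans $\Pi$, these vectors are killed at every point of $\Pi$. Thus $c_\Pi\geq n+t-3\rho$. Add $c_C=n-t$.
\end{proof}

\begin{prop}\label{kummer}
Let $A$ be a pencil of size $n$ on $\PP^3$ over $\Qb$, with $\det(A)\neq0$. Assume that $A$ has rank at most $\rho$ at every node of a Kummer surface. Then $\rho\geq7n/12$.
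\end{prop}

\begin{proof}
Let $P$ and $T_i$ be equations of $S$ and $\Pi_i$. The surface $S$ is irreducible and normal, since its singularities are isolated. Write
$$\det(A)=P^u\,T_1^{t_1}\cdots T_{16}^{t_{16}}\,G,$$
where $G$ is prime to $P$ and to the $T_i$. Then $n=4u+\sum t_i+\deg(G)$. Let $g_i$ be the multiplicity of $G$ at a general point of $C_i$. The divisor of $G$ on $S$ has degree $4\deg(G)$, and it contains $\sum g_iC_i$. Hence $\sum g_i\leq2\deg(G)$.

The multiplicity of $\det(A)$ is $t_i$ at a general point of $\Pi_i$. It is $u+t_i+g_i$ at a general point of $C_i$. By Lemmas \ref{detmult} and \ref{conic}, we get $u+2t_i+g_i\geq2n-3\rho$. Summing over $i$ yields
$$16(2n-3\rho)\leq16u+2\sum t_i+2\deg(G)\leq4n,$$
which is the required inequality.
\end{proof}

\subsection{The counterexample.}

\begin{lem}\label{transitive}
There exists a Kummer surface whose nodes form a single orbit under $\Gal(\Qb/\Q)$.
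\end{lem}

\begin{proof}
Let $E$ be a biquadratic field, and identify $\Gamma$ with $\Gal(E/\Q)$. Let $g_1,g_2\in\Gamma$ be distinct and nontrivial. Let $\ell_1,\ell_2$ be distinct primes that split completely in $E$. Choose $\pi_i\in E^\times$, with valuation $1$ at one place above $\ell_i$, and valuation $0$ at the other places above $\ell_1\ell_2$. For $\eta\in E^\times$, put
$$\theta=\pi_1\,g_1(\pi_1)\,\pi_2\,g_2(\pi_2)\,\eta^2,\qquad w=\big(\sqrt{g(\theta)}\,\big)_{g\in\Gamma}\in\PP^3(\Qb).$$
The vectors $(g(\eta))_g$ are Zariski dense in affine $4$-space. We can thus choose $\eta$ so that $Hw$ is the set of nodes of a Kummer surface.

The norm of $\theta$ is the square of a rational number. Hence, an element $\tau\in\Gal(\Qb/\Q)$ acts on the coordinates of $w$ by a translation of the indices and an even number of sign changes. In other words, $\tau(w)=h_\tau w$, for a unique $h_\tau\in H$. The map $\tau\mapsto h_\tau$ is a homomorphism, and its image surjects onto $\Gamma$.

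Let $g\in\Gamma$ be nontrivial. Pick $i$ with $g_i\neq g$. Then $\theta\,g(\theta)$ has odd valuation at the places above $\ell_i$, so it is not a square in $E$. These three classes in $E^\times/E^{\times2}$ have trivial product, so they generate a group of order $4$. By Kummer theory, $\Gal(\Qb/E)$ surjects onto the group of order $4$ of sign changes in $H$. Therefore $\tau\mapsto h_\tau$ is onto.
\end{proof}

\begin{thm}\label{four}
There exists a four-element set $L\subset\Qb^\times$ such that
$$\lambda(L)\leq\frac{12}7<2\leq\frac1{1-\mu(L)}.$$
\end{thm}

\begin{proof}
Let $Z$ be the set of nodes given by Lemma \ref{transitive}. The space of quartic forms which are singular along $Z$ is nonzero, and it is defined over $\Q$. By Lemma \ref{rescale}, it contains a primitive form, in suitable rational coordinates.

Let $\alpha$ be a vector of coordinates of one node. Its entries are linearly independent over $\Q$, because $Z$ spans $\PP^3$. They form a four-element set $L\subset\Qb^\times$, with $\mu(L)\geq1/2$. A unimodular pencil has nonzero determinant, and it has the same rank at all conjugates of $\alpha$. By Proposition \ref{kummer}, we get $\sigma(L)\leq5/12$. Apply Theorem \ref{pencil}.
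\end{proof}

\section{An application to Nagata's conjecture.}

Let $Z\subset\PP^2(\Qb)$ be a nonempty finite set. Denote by $\omega_m(Z)$ the least degree of a curve having multiplicity at least $m$ at every point of $Z$. The \emph{Waldschmidt constant} of $Z$ is $\widehat\omega(Z)=\inf_m\omega_m(Z)/m$. We shall use Waldschmidt's inequality (see \cite[Chapter 7]{Wa} and \cite{HH}):
$$\widehat\omega(Z)\geq\frac{\omega_m(Z)}{m+1}\qquad\text{for all }m\geq1.\eqno(3)$$

Let $W\subset\Qb$ be a three-dimensional $\Q$-vector space. A basis of $W$ gives a point of $\PP^2(\Qb)$. Its Galois orbit $Z_W$ is well defined up to $\mathrm{PGL}_3(\Q)$. It is not contained in a line, so $\widehat\omega(Z_W)\geq3/2$.

\begin{defi}
We put $\Lambda(W):=\sup\lambda(L)$, where $L$ ranges over the bases of $W$.
\end{defi}

\begin{prop}\label{wald}
We have
$$\Lambda(W)=\frac{\widehat\omega(Z_W)}{\widehat\omega(Z_W)-1}.$$
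If the infimum defining $\widehat\omega(Z_W)$ is attained, then so is the supremum defining $\Lambda(W)$.
\end{prop}

\begin{proof}
A primitive form has the same multiplicity at all points of $Z_W$. Hence $\mu(L)\leq1/\widehat\omega(Z_W)$, for every basis $L$.

Conversely, fix $m$. The forms of degree $\omega_m(Z_W)$ with multiplicity at least $m$ along $Z_W$ make up a nonzero vector space, which is defined over $\Q$. By Lemma \ref{rescale}, one of them is primitive in suitable rational coordinates. These coordinates correspond to a basis $L$ of $W$, and $\mu(L)\geq m/\omega_m(Z_W)$. Both assertions now follow from Theorem \ref{three}.
\end{proof}

Fix $d\geq3$. Let $\omega_m(d)$ be the largest value of $\omega_m(Z)$, over sets $Z$ of $d$ points. By semicontinuity, it is attained on a dense open set of $d$-tuples. Put
$$a_d:=\inf_m\frac{\omega_m(d)}m.$$
This is the Waldschmidt constant of $d$ very general complex points. Counting constants shows that $a_d\leq\sqrt d$. Nagata \cite{Na} proved equality when $d$ is a square. For $d\geq10$ not a square, his conjecture for $d$ points is equivalent to the equality $a_d=\sqrt d$.

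\begin{coro}\label{nagata}
Let $E\subset\Qb$ be any number field of degree $d\geq3$. Then
$$\inf_{W\subset E}\Lambda(W)=\frac{a_d}{a_d-1},$$
where $W$ ranges over the three-dimensional $\Q$-subspaces of $E$. In particular, for $d\geq10$, Nagata's conjecture for $d$ points holds if and only if this infimum equals $\sqrt d/(\sqrt d-1)$.
\end{coro}

\begin{proof}
For $W\subset E$, the set $Z_W$ has at most $d$ points. Hence $\widehat\omega(Z_W)\leq a_d$.

Fix $m$. As $(\beta,\gamma)$ ranges over $E^2$, the tuples $([1:\iota\beta:\iota\gamma])_\iota$, indexed by the embeddings $\iota$ of $E$ in $\Qb$, are Zariski dense in $(\PP^2)^d$. Choose $\beta,\gamma$ such that these points are distinct, are not all on a line, and achieve $\omega_m(d)$. Let $W$ be the span of $1,\beta,\gamma$. By (3), we get
$$\widehat\omega(Z_W)\geq\frac{\omega_m(d)}{m+1}\geq\frac m{m+1}\,a_d.$$
Thus $\sup_W\widehat\omega(Z_W)=a_d$. Apply Proposition \ref{wald}.
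\end{proof}

\begin{rem}
For $d\leq9$, the constants $a_d$ are classical. They give the following values.
$$\begin{array}{c|ccccccc}
d&3&4&5&6&7&8&9\\ \hline
a_d&3/2&2&2&12/5&21/8&48/17&3\\
\inf_W\Lambda(W)&3&2&2&12/7&21/13&48/31&3/2
\end{array}$$
\end{rem}

\begin{rem}
Corollary \ref{nagata} involves a supremum over bases and an infimum over subspaces. We have not produced a single set $L$ for which $\lambda(L)$ is irrational.
\end{rem}

\begin{thebibliography}{BLR}

\bibitem[BH]{BH} \textsc{J. Backelin, J. Herzog}, \textit{On Ulrich-modules over hypersurface rings}, in Commutative Algebra (Berkeley, 1987), MSRI Publ. \textbf{15}, Springer (1989), 63--68.

\bibitem[Be]{Be} \textsc{A. Beauville}, \textit{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48} (2000), 39--64.

\bibitem[BLR]{BLR} \textsc{S. Bosch, W. L\"utkebohmert, M. Raynaud}, \textit{Formal and rigid geometry IV. The reduced fibre theorem}, Invent. Math. \textbf{119} (1995), 361--398.

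\bibitem[Bu]{Bu} \textsc{B. Bukh}, \textit{Ranks of matrices with few distinct entries}, Israel J. Math. \textbf{222} (2017), 165--200. Numbering as in arXiv:1508.00145.

\bibitem[Di]{Di} \textsc{A. C. Dixon}, \textit{Note on the reduction of a ternary quantic to a symmetrical determinant}, Proc. Cambridge Philos. Soc. \textbf{11} (1902), 350--351.

\bibitem[Do]{Do} \textsc{I. Dolgachev}, \textit{Classical Algebraic Geometry: A Modern View}, Cambridge University Press (2012).

\bibitem[HH]{HH} \textsc{B. Harbourne, C. Huneke}, \textit{Are symbolic powers highly evolved?}, J. Ramanujan Math. Soc. \textbf{28A} (2013), 247--266.

\bibitem[Hu]{Hu} \textsc{R. W. H. T. Hudson}, \textit{Kummer's Quartic Surface}, Cambridge University Press (1905).

\bibitem[KV]{KV} \textsc{D. Kerner, V. Vinnikov}, \textit{Determinantal representations of singular hypersurfaces in $\PP^n$}, Adv. Math. \textbf{231} (2012), 1619--1654.

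\bibitem[MB]{MB} \textsc{L. Moret-Bailly}, \textit{Groupes de Picard et probl\`emes de Skolem I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{22} (1989), 161--179.

\bibitem[Na]{Na} \textsc{M. Nagata}, \textit{On the 14-th problem of Hilbert}, Amer. J. Math. \textbf{81} (1959), 766--772.

\bibitem[RY]{RY} \textsc{F. Rakhmonov, C. H. Yip}, \textit{Low-rank matrices with three prescribed off-diagonal values over $\F_p$}, preprint (2026), arXiv:2610.39908.

\bibitem[Ru]{Ru} \textsc{R. Rumely}, \textit{Arithmetic over the ring of all algebraic integers}, J. Reine Angew. Math. \textbf{368} (1986), 127--133.

\bibitem[St]{St} \textsc{The Stacks Project Authors}, \textit{The Stacks Project}, chapter ``More on Morphisms'', section ``Reduced fibre theorem''.

\bibitem[Wa]{Wa} \textsc{M. Waldschmidt}, \textit{Nombres transcendants et groupes alg\'ebriques}, Ast\'erisque \textbf{69--70} (1979).

\end{thebibliography}
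\end{document}
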